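\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\IND}{\mathbf{Ind}}
\newcommand{\C}{\mathbb C}
\newcommand{\bO}{\mathbb O}
\newcommand{\bM}{\mathbf M}
\newcommand{\bD}{\mathbf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
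\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\GIT}{/\!/}
\newcommand{\lotimes}{\otimes^{\mathbf L}}

\title{Generalized Springer Theory for $D$-modules,\\ One Fiber at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunningham proved that the abelian category of all $G$-equivariant $D$-modules on a reductive Lie algebra $\fg$ has one block for each cuspidal datum $(L,\cE)$, and that this block is the category of modules over $\fD_{\fz(\fl)}\rtimes (N_G(L)/L)$. We give a short proof. The equivalence is the tensor product with an explicit bimodule. An elementary countability argument reduces the theorem to modules supported on a single fiber of $\fg\to\fg\GIT G$, where the functor is Lusztig's correspondence for the centralizer of a semisimple element. The argument does without parabolic restriction, the Mackey formula, hyperbolic localization and the Fourier transform.
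\end{abstract}

\maketitle

\subsection*{Main results}
Let $G$ be a connected complex reductive group. Lusztig's generalized Springer correspondence \cite{Lu1} describes the equivariant perverse sheaves on the nilpotent cone $\cN_G\subseteq\fg$ in terms of \emph{cuspidal data}. Such a datum $(L,\cE)$ is a Levi subgroup $L$ together with an irreducible cuspidal $L$-equivariant local system $\cE$ on a nilpotent orbit in $\fl$. We write $\fz(\fl)$ for the center of $\fl$, $W_{G,L}$ for $N_G(L)/L$, and $\fE$ for the simple $D$-module on $[\fl,\fl]$ which extends $\cE$.

Gunningham \cite[Theorem A]{Gu} discovered that the same data govern the much larger category $\bM(\fg)^G$ of all equivariant $D$-modules on $\fg$, with no condition of support, holonomicity or coherence. The purpose of this paper is to give a simpler proof of his theorem, in the following explicit form.

\begin{maintheorem}[Gunningham]\label{thm:main}
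There is an equivalence of abelian categories
\[
\bigoplus_{(L,\cE)}^{\perp}\bM(\fz(\fl))^{W_{G,L}}\xrightarrow{\ \sim\ }\bM(\fg)^G,
\]
with one summand for each conjugacy class of cuspidal data. On the summand $(L,\cE)$ it is the tensor product over $\fD_{\fz(\fl)}\rtimes W_{G,L}$ with the bimodule $\fK_{L,\cE}$ of Definition \ref{def:kernel}. The image of this summand consists of the direct summands of the parabolically induced modules $\IND^G_{P,L}(\fN\boxtimes\fE)$, for $\fN\in\bM(\fz(\fl))$. On modules with nilpotent support, the equivalence is the generalized Springer correspondence.
\end{maintheorem}

The idea is that both sides live over the affine space $\fg\GIT G$. Over the image of a semisimple element $s$, both sides are semisimple, and the functor matches their simple objects by Lusztig's correspondence for $C_G(s)$. The problem is to pass from single fibers to arbitrary modules. Fibers do not detect everything: the $D$-module $\C(t)$ on the line has no local cohomology at any closed point. But $\C(t)$ has uncountable dimension, and this turns out to be the only obstruction. For complexes of countable dimension, local cohomology at closed points detects the lowest degree in which there is cohomology (Lemma \ref{lem:countable}). Applied to the derived tensor product, to the cone of the unit and to the cone of the counit, this one observation gives exactness, full faithfulness and essential surjectivity.

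\begin{example*}
For $G=SL_2$ the left hand side is the category of modules over $(\fD_{\C}\rtimes\{\pm1\})\times\C$. Over a non-zero point of $\fg\GIT G$ it has one simple object, which goes to the constant local system on a semisimple orbit. Over $0$ it has three, which go to the three simple equivariant modules on $\cN_G$.
\end{example*}

\begin{remark*}
Apart from textbook facts on $D$-modules and reductive groups, our only input is Lusztig's description of the nilpotent case, stated as Theorem \ref{thm:lusztig}. It comes from \cite[Theorems 6.5 and 9.2]{Lu1} and \cite[Theorem 24.8]{Lu2}. The proof in \cite{Gu} also quotes the last two of these results, which themselves build on the first. We use no result of \cite{Gu}. Its Theorems B and C, on general parabolic functors and on singular support, are not reproved here.
\end{remark*}

\subsection*{Background}
The original proof filters $\bM(\fg)^G$ by the kernels of the parabolic restriction functors. It determines the cuspidal objects, computes a monad by means of a Mackey filtration on a Steinberg stack, applies the Barr--Beck theorem, and then splits the resulting recollement. Along the way it needs the $t$-exactness of parabolic induction and restriction for arbitrary $D$-modules. The proof of exactness by Bezrukavnikov and Yom Din \cite{BY}, on which the corrected version of \cite{Gu} draws, uses the second adjunction of Braden and Drinfeld--Gaitsgory \cite{DG} and Raskin's theorem on holonomic defect \cite{Ra}. None of these steps occurs below, and neither does the equivariant derived category.

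Several of our ingredients have precedents. When $L$ is a maximal torus, $\fK_{L,\cE}$ is the Harish-Chandra module of Hotta and Kashiwara \cite{HK}. Ginzburg \cite{Gi} expressed induction from a torus as the tensor product with the group version of this module and proved that it is flat; formula \eqref{eq:ind} below is derived in the same way as his. The closest strategy to ours is that of Laumon and Letellier \cite[\S7]{LL}. They treat the Springer block for constructible sheaves, and check an adjunction morphism over the geometric points of $\fg\GIT G$. Bellamy, Gunningham and Raskin \cite[Theorem 1.8]{BGR} reduce the question of whether a projective equivariant $D$-module is a generator to the nullcones of Luna slices. The count of resolvents in Lemma \ref{lem:countable} is the classical trick of Amitsur \cite{Am} and Dixmier. The use of a simple ring of differential operators to remove torsion, in Proposition \ref{prop:finite}, is familiar from Levasseur and Stafford \cite{LS}. What we add is the criterion of Theorem \ref{thm:criterion} and the observation that it yields Theorem \ref{thm:main} for all blocks at once.

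\subsection*{Outline of the paper}
\begin{itemize}
\item Section \ref{sec:criterion} proves the fiberwise criterion for a bimodule to define an equivalence.
\item Section \ref{sec:kernel} constructs the bimodule and computes its fibers.
\item Section \ref{sec:springer} recalls Lusztig's theorem and deduces Theorem \ref{thm:main}.
\item Appendix \ref{app} records two standard facts about $D$-modules.
\end{itemize}

\subsection*{Notation}
\begin{itemize}
\item $\bM(X)^G$ is the abelian category of strongly $G$-equivariant quasi-coherent $D$-modules on $X$. For singular $X$ it is defined by Kashiwara's theorem, using any smooth ambient variety. On a smooth affine variety we identify a $D$-module with its global sections. Our reference is \cite{HTT}.
\item For a closed subgroup $M\subseteq G$ and an $M$-variety $X$, we use the \emph{induction equivalence} $\bM(X)^M\simeq\bM(G\times^MX)^G$. It commutes with minimal extension and with the cohomology modules of $!$-restriction to invariant subvarieties.
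\item $\chi_G:\fg\to\fg\GIT G$ is the quotient map, ${}^gx$ is the adjoint action, and $x_s$ is the semisimple part of $x$. The centralizer $C_G(s)$ of a semisimple element $s\in\fg$ is a Levi subgroup.
\item A module is \emph{countable} if its dimension over $\C$ is at most countable. A complex is countable if its cohomology is. It lies in $\bD^{\geq n}$ if its cohomology vanishes in degrees less than $n$.
\end{itemize}

\section{A Fiberwise Criterion for Equivalence}\label{sec:criterion}
This section is pure algebra. We give conditions under which the tensor product with a bimodule can be recognized as an equivalence from its effect on modules supported at single points of an affine space.

\subsection{Statement of the criterion}
Let $A$ and $B$ be countable Noetherian $\C$-algebras of finite global dimension, each equipped with a homomorphism from $R=\C[t_1,\dots,t_r]$, whose image need not be central. Let $\fK$ be a $(B,A)$-bimodule. Let $\cA$ be the category of all left $A$-modules, and $\cC$ a full subcategory of the category of left $B$-modules. The letter $f$ will always denote an element $t_i-\lambda$ with $\lambda\in\C$.

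\begin{assumptions}\label{ass}
\
\begin{enumerate}
\item The commutator with each $t_i$ is locally nilpotent on $A$, on $B$ and on $\fK$.
\item $\fK$ is finitely generated over $B$.
\item $\cC$ contains $\fK$ and is closed under direct sums, subquotients and the localizations $\fM\mapsto\fM[f^{-1}]$.
\end{enumerate}
\end{assumptions}

By (1), the powers of $f$ form an Ore set in $A$ and in $B$. So the localization of an $A$- or $B$-module, formed over $R$, is again an $A$- or $B$-module, and (3) makes sense. By (3), the functor $\fK\otimes_A-$ takes values in $\cC$. For $a\in\C^r$, let $\cA_a\subseteq\cA$ and $\cC_a\subseteq\cC$ consist of the modules on which every $t_i-a_i$ is locally nilpotent.

\begin{theorem}\label{thm:criterion}
Under Assumptions \ref{ass}, suppose that for every $a\in\C^r$:
\begin{enumerate}
\item[(a)] $\Tor^A_{i}(\fK,-)$ vanishes on $\cA_a$ for $i>0$, and $\fK\otimes_A-$ restricts to an equivalence $\cA_a\to\cC_a$;
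\item[(b)] $\Ext^2_A$ vanishes between objects of $\cA_a$, and $\Ext^1_B$ vanishes between objects of $\cC_a$.
\end{enumerate}
Then $\fK$ is flat over $A$, and $\fK\otimes_A-:\cA\to\cC$ is an equivalence.
\end{theorem}

\subsection{Three lemmas}
For a complex $C$, put $\Gamma_fC=\Cone(C\to C[f^{-1}])[-1]$. There are exact sequences
\begin{equation}\label{eq:les}
H^m(\Gamma_fC)\to H^m(C)\to H^m(C)[f^{-1}]\to H^{m+1}(\Gamma_fC).
\end{equation}
Call $C$ \emph{$f$-torsion} if $f$ is locally nilpotent on its cohomology, and \emph{$f$-invertible} if $f$ is bijective on its cohomology. In the first case $\Gamma_fC\to C$ is a quasi-isomorphism, and in the second $\Gamma_fC\simeq0$. The complex $\Gamma_fC$ is always $f$-torsion.

\begin{lemma}\label{lem:countable}
Let $C$ be a countable complex of $\C[t]$-modules. Suppose that $\Gamma_{t-\lambda}C$ lies in $\bD^{\geq n}$ for all $\lambda\in\C$, and in $\bD^{\geq n+1}$ for uncountably many $\lambda$. Then $C\in\bD^{\geq n}$.
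\end{lemma}
\begin{proof}
Let $m<n$ and $V=H^m(C)$. By \eqref{eq:les}, the map $V\to V[(t-\lambda)^{-1}]$ is injective for all $\lambda$ and bijective for uncountably many. In particular $V$ embeds in $V\otimes_{\C[t]}\C(t)$. If $v\in V$ were non-zero, then $V$ would contain uncountably many of the linearly independent vectors $v/(t-\lambda)$.
\end{proof}

Consider triangulated functors whose source and target are each one of the bounded derived categories $\bD^b(A)$, $\bD^b(B)$ of all modules. Call such a functor \emph{local} if it preserves countable complexes and, for every $f$, preserves $f$-torsion complexes and $f$-invertible complexes. Each of these classes is closed under shifts and cones, so it is enough to test the conditions on modules. Composites of local functors are local.

\begin{lemma}\label{lem:local}
The adjoint functors $\Phi=\fK\lotimes_A-$ and $\Psi=R\Hom_B(\fK,-)$ are local.
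\end{lemma}
\begin{proof}
Fix $f$. Consider pairs $(\fQ,\phi)$, where $\fQ$ is a finitely generated $B$-module and $\phi$ is a $B$-linear endomorphism such that the operator $\nu=\phi-f$ is locally nilpotent. An example is $\fK$, with $\phi$ the right action of $f$. Given such a pair, choose a finite dimensional $\nu$-stable subspace $V$ which generates $\fQ$. Then $\phi$ lifts along $B\otimes V\to\fQ$ to the endomorphism
\[
b\otimes v\mapsto bf\otimes v+b\otimes\nu v .
\]
The difference between this lift and the left action of $f$ is $-\ad(f)\otimes1+1\otimes\nu$, which is locally nilpotent. So the kernel of $B\otimes V\to\fQ$ is another such pair. Iterating, we obtain a free resolution $B\otimes V_\bullet$ of $\fK$ together with a lift of the right action of $f$.

For a $B$-module $\fM$, the groups $\Ext^i_B(\fK,\fM)$ are therefore the cohomology of a complex with terms $V_i^*\otimes\fM$, and the action of $f$ on them is induced by the chain map $1\otimes f+\nu^*\otimes1$. The two summands commute and the second is locally nilpotent. So if $f$ is locally nilpotent (respectively bijective) on $\fM$, the same holds on each term, and hence on cohomology. If $\fM$ is countable, so is each term. Thus $\Psi$ is local.

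For $\Phi$, exchange left and right, and allow $V$ to be countable instead of finite dimensional. This gives a free resolution $V_\bullet\otimes A$ of $\fK$. The groups $\Tor_i^A(\fK,\fN)$ are computed by a complex with terms $V_i\otimes\fN$, on which $f$ acts by $1\otimes f+\nu\otimes1$ with $\nu$ locally nilpotent. We conclude as before.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\eta:F\to F'$ be a morphism of local functors, and let $\cS$ be $\cA$ or $\cC$ according as their source is $\bD^b(A)$ or $\bD^b(B)$. Suppose that $\Cone(\eta_\fN)\in\bD^{\geq n}$ for all $a\in\C^r$ and all $\fN\in\cS_a$. Then $\Cone(\eta_\fN)\in\bD^{\geq n}$ for every countable $\fN\in\cS$.
\end{lemma}
\begin{proof}
Let $\cS(j)$ consist of the countable objects of $\cS$ on which $t_1-a_1,\dots,t_j-a_j$ are locally nilpotent for some scalars $a_1,\dots,a_j$. The conclusion holds on $\cS(r)$, and we want it on $\cS(0)$. Assume that it holds on $\cS(j)$, and let $\fN\in\cS(j-1)$. The complex $C=\Cone(\eta_\fN)$ is countable.

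Let $f=t_j-\lambda$. Since $F\Gamma_f\fN$ is $f$-torsion and $F(\fN[f^{-1}])$ is $f$-invertible, both arrows in
\[
F\Gamma_f\fN\longleftarrow\Gamma_fF\Gamma_f\fN\longrightarrow\Gamma_fF\fN
\]
are isomorphisms. The same holds for $F'$, compatibly with $\eta$. Hence $\Gamma_fC\simeq\Cone(\eta_{\Gamma_f\fN})$.

The complex $\Gamma_f\fN$ has cohomology only in degrees $0$ and $1$, and both cohomology modules belong to $\cS(j)$. Now the cone of a morphism lies in $\bD^{\geq n}$ exactly when the morphism is bijective on $H^m$ for $m<n$ and injective on $H^n$. By the five lemma, this property of $\eta$ passes to extensions of complexes. Therefore $\Gamma_fC\in\bD^{\geq n}$, and $\Gamma_fC\in\bD^{\geq n+1}$ if $H^0(\Gamma_f\fN)=0$. But $H^0(\Gamma_f\fN)$ is the generalized $\lambda$-eigenspace of $t_j$ in the countable module $\fN$, so it vanishes for all but countably many $\lambda$. Lemma \ref{lem:countable} gives $C\in\bD^{\geq n}$.
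\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}
We apply Lemma \ref{lem:transfer} three times.

\emph{Flatness.} Take the morphism $0\to\Phi$ and $n=0$. By (a), the higher $\Tor$ groups vanish on all countable $A$-modules, in particular on the finitely generated ones. So $\fK$ is flat.

\emph{The unit.} By Lemma \ref{lem:local}, $\Hom_B(\fK,-)$ takes $\cC_a$ to $\cA_a$. It is right adjoint to the equivalence in (a), hence inverse to it. So for $\fN\in\cA_a$ the unit $\fN\to\Psi\Phi\fN$ is bijective on $H^m$ for $m\leq0$. As $H^1(\fN)=0$, its cone lies in $\bD^{\geq1}$. Lemma \ref{lem:transfer}, with $n=1$, shows that
\begin{equation}\label{eq:unit}
\fN\longrightarrow\Hom_B(\fK,\fK\otimes_A\fN)
\end{equation}
is bijective for every countable $\fN\in\cA$.

\emph{The counit.} Let $\fM\in\cC_a$. The counit $\Phi\Psi\fM\to\fM$ is likewise bijective on $H^m$ for $m\leq0$. By flatness, $H^1(\Phi\Psi\fM)=\fK\otimes_A\fN$, where $\fN=H^1(\Psi\fM)$. We claim that $\fN=0$. Both $\fN$ and $H^0(\Psi\fM)$ lie in $\cA_a$, so the vanishing of $\Ext^2_A$ splits the truncation $\tau^{\leq1}\Psi\fM$. This gives a morphism $\fN[-1]\to\Psi\fM$ which is the identity on $H^1$. On the other hand, by (b),
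\[
\Hom(\fN[-1],\Psi\fM)=\Ext^1_B(\fK\otimes_A\fN,\fM)=0 .
\]
This proves the claim, so the cone of the counit lies in $\bD^{\geq1}$. Lemma \ref{lem:transfer} shows that
\begin{equation}\label{eq:counit}
\fK\otimes_A\Hom_B(\fK,\fM)\longrightarrow\fM
\end{equation}
is bijective for every countable $\fM\in\cC$.

Every object of $\cA$ or $\cC$ is the filtered union of its finitely generated submodules, which are countable. As $\fK$ is finitely presented over $B$, both functors commute with filtered colimits. So \eqref{eq:unit} and \eqref{eq:counit} are bijective for all objects. \qed

\section{The Bimodule and its Fibers}\label{sec:kernel}
In this section we construct the bimodule, show that it is finitely generated over $\fD_\fg$, and express its fibers in terms of centralizers. We fix a Levi subgroup $L$ and write $\fz=\fz(\fl)$ and $W=W_{G,L}$. We also fix an irreducible $L$-equivariant local system $\cE$ on an $N_G(L)$-stable nilpotent orbit, together with an extension of its equivariant structure to $N_G(L)$. Cuspidality plays no role yet.

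\subsection{Jordan decomposition in families}
For a Levi subgroup $M$ with $L\subseteq M\subseteq G$, consider the (reduced) varieties
\[
X_M=\{(z,x)\in\fz\times\fm\mid\chi_M(z)=\chi_M(x)\},\qquad
\Omega_M=\{z\in\fz\mid C_G(z)\subseteq M\}.
\]
The condition defining $X_M$ says that $x_s$ is $M$-conjugate to $z$. The group $W_{M,L}$ acts on $X_M$ through the first coordinate, and $M$ acts through the second. The set $\Omega_M$ is open in $\fz$ and contains the dense open set $\fz^\reg:=\Omega_L$. A vertical bar denotes restriction over a subset of $\fz$. The following is a standard instance of Luna's slice theorem.

\begin{lemma}\label{lem:jordan}
The map $G\times^MX_M|_{\Omega_M}\to X_G|_{\Omega_M}$ given by $[g,z,y]\mapsto(z,{}^gy)$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $(z,x)$ be a point of the target. There is $g\in G$ with $x_s={}^gz$, unique up to right multiplication by $C_G(z)\subseteq M$. The element $y={}^{g^{-1}}x$ commutes with $z$, so it lies in $\fm$. Since every point of the source has a representative with $y_s=z$, the map is bijective.

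It remains to see that it is \'etale. The map $G\times^M\fm\to\fg$ is \'etale at $[g,y]$ whenever $\ad(y)$ is invertible on $\fg/\fm$, and this holds for $(z,y)\in X_M|_{\Omega_M}$. So it suffices to show that $X_M|_{\Omega_M}$ is open in $\{(z,y)\in\Omega_M\times\fm\mid\chi_G(z)=\chi_G(y)\}$. Choose a maximal torus of $L$, with Weyl groups $W_M\subseteq W_G$. The latter set is the union of the closed subsets $\{\chi_M(wz)=\chi_M(y)\}$ for $w\in W_G$. If $w\in W_M$, this subset is $X_M|_{\Omega_M}$. Otherwise it is disjoint from $X_M|_{\Omega_M}$, because the stabilizer in $W_G$ of any $z\in\Omega_M$ lies in $W_M$.
\end{proof}

We record two special cases. Taking $M=L$ gives
\begin{equation}\label{eq:generic}
G\times^L(\fz^\reg\times\cN_L)\xrightarrow{\ \sim\ }X_G|_{\fz^\reg},\qquad[g,z,n]\mapsto(z,{}^g(z+n)).
\end{equation}
On the source, $w\in W$ acts by $[g,z,n]\mapsto[g\dot w^{-1},wz,{}^{\dot w}n]$, where $\dot w\in N_G(L)$ is any lift. Taking $M=C_G(z)$ and passing to the fiber over $z$ gives $G\times^M(z+\cN_M)\simeq\chi_G^{-1}(\chi_G(z))$. Translation by $z$ followed by the induction equivalence is therefore an equivalence
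\begin{equation}\label{eq:J}
J_z:\bM(\cN_M)^M\xrightarrow{\ \sim\ }\bM\big(\chi_G^{-1}(\chi_G(z))\big)^G .
\end{equation}
This applies to every semisimple $z\in\fg$, since in Lemma \ref{lem:jordan} we may take $L=C_G(z)$.

\subsection{The bimodule}
Under \eqref{eq:generic} and the induction equivalence, $\cO_{\fz^\reg}\boxtimes\fE$ defines a simple holonomic module $\fK^\reg$ on $X_G|_{\fz^\reg}$. The $N_G(L)$-equivariance of $\cE$ makes it $W\times G$-equivariant.

\begin{definition}\label{def:kernel}
Let $\fK^G=\fK_{L,\cE}$ be the minimal extension of $\fK^\reg$ to $\fz\times\fg$. It is a simple $W\times G$-equivariant $D$-module supported on $X_G$. We regard it as a $(\fD_\fg,\fD_\fz\rtimes W)$-bimodule by means of the anti-automorphism of $\fD_\fz\rtimes W$ which fixes functions, negates constant vector fields and inverts elements of $W$.
\end{definition}

Choose a parabolic subgroup $P=LU$. Let $\mu:G\times^P\fp\to\fg$ be the action map, which is proper, and let $\sigma:G\times^P\fp\to\fz$ be induced by the projections $\fp\to\fl=\fz\oplus[\fl,\fl]\to\fz$. For $\fF\in\bM(\fl)^L$, let $\widetilde\fF$ be the $D$-module on $G\times^P\fp$ which corresponds to the pullback of $\fF$ to $\fp$. Parabolic induction is the complex of $\fD_\fg$-modules $\IND^G_{P,L}(\fF)=\mu_*\widetilde\fF$. It has finitely generated cohomology if $\fF$ is coherent, because smooth pullback and proper direct image preserve coherence \cite[\S\S2.4--2.5]{HTT}.

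\begin{proposition}\label{prop:finite}
The bimodule $\fK^G$ is finitely generated over $\fD_\fg$, and for every $\fN\in\bM(\fz)$ we have
\begin{equation}\label{eq:ind}
\fK^G\lotimes_{\fD_\fz}\fN\simeq\IND^G_{P,L}(\fN\boxtimes\fE).
\end{equation}
\end{proposition}
\begin{proof}
Put $\fF=\cO_\fz\boxtimes\fE$, and let $\fK'=(\sigma,\mu)_*\widetilde\fF$, a complex of $D$-modules on $\fz\times\fg$. The module on $G\times^P\fp$ attached to $\fN\boxtimes\fE$ is $\widetilde\fF\lotimes_{\cO}\sigma^*\fN$. By the projection formula \cite[Corollary 1.7.5]{HTT}, its direct image on $\fz\times\fg$ is $\fK'\lotimes_{\C[\fz]}\fN$. The further direct image on $\fg$ is $\fK'\lotimes_{\fD_\fz}\fN$. So \eqref{eq:ind} holds with $\fK'$ in place of $\fK^G$. Taking $\fN=\fD_\fz$, we see that each $H^i(\fK')$ is finitely generated over $\fD_\fg$. It remains to show that $\fK'\simeq\fK^G$.

Let $\fl^\reg$ be the open set of $x\in\fl$ for which $\ad(x)$ is invertible on $\fg/\fl$. It meets $\fz+\cN_L$ in $\fz^\reg+\cN_L$. For $x\in\fl^\reg$, the $U$-orbit of $x$ in $x+\fu$ is open, since $[\fu,x]=\fu$. As $U$ is unipotent, the orbit is also closed and the finite stabilizer is trivial. Hence the \'etale map $G\times^L\fl^\reg\to G\times^P(\fl^\reg+\fu)$ is an isomorphism. Over $\fz^\reg$, the module $\widetilde\fF$ is thus supported on $G\times^L(\fz^\reg\times\cN_L)$, where it corresponds to $\cO\boxtimes\fE$ and where $(\sigma,\mu)$ is the isomorphism \eqref{eq:generic}. Therefore $\fK'|_{\fz^\reg}\simeq\fK^\reg$.

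Now let $\fQ$ be a subquotient of some bimodule $H^i(\fK')$, and suppose that $\fQ|_{\fz^\reg}=0$. Choose a non-zero $\delta\in\C[\fz]$ which vanishes outside $\fz^\reg$. It acts locally nilpotently on $\fQ$ and commutes with $\fD_\fg$. As $\fQ$ is finitely generated over $\fD_\fg$, some power of $\delta$ annihilates $\fQ$. The ring $\fD_\fz$ is simple, so $\fQ=0$. It follows that $H^i(\fK')=0$ for $i\neq0$, and that $H^0(\fK')$ is the minimal extension of $\fK^\reg$.
\end{proof}

\subsection{Fibers}
For $z\in\fz$, let $\C_z$ be the residue field at $z$ and put
\[
\fK^G_z=\fK^G\lotimes_{\C[\fz]}\C_z .
\]
This is the $!$-restriction of $\fK^G$ to $\{z\}\times\fg$, shifted by $[\dim\fz]$. It carries an action of the stabilizer $W_z$. For a Levi subgroup $M\supseteq L$ we have in the same way $\fK^M$ and $\fK^M_z$, defined using the restricted $N_M(L)$-equivariant structure on $\cE$.

\begin{proposition}\label{prop:fiber}
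Let $z\in\fz$ and $M=C_G(z)$, so that $W_z=W_{M,L}$. For every $i$ there is a $W_z$-equivariant isomorphism
\[
H^i(\fK^G_z)\simeq J_z\,H^i(\fK^M_0).
\]
\end{proposition}
\begin{proof}
The isomorphism of Lemma \ref{lem:jordan} commutes with $W_{M,L}$. Over $\fz^\reg$ it becomes, by \eqref{eq:generic}, the obvious identification
\[
G\times^M\big(M\times^L(\fz^\reg\times\cN_L)\big)=G\times^L(\fz^\reg\times\cN_L).
\]
So the induction equivalence takes $\fK^M|_{\fz^\reg}$ to $\fK^G|_{\fz^\reg}$, compatibly with $W_{M,L}$. Both $\fK^M$ and $\fK^G$ are simple, so they are the minimal extensions of these restrictions, and the identification extends over $\Omega_M$. As $z\in\Omega_M$, it matches $H^i(\fK^M_z)$ with $H^i(\fK^G_z)$.

Finally, $z$ is central in $\fm$. So $(z',y)\mapsto(z'+z,y+z)$ is an automorphism of $X_M$ which commutes with $W_{M,L}\times M$. In the coordinates \eqref{eq:generic} for $M$, it is a translation of the factor $\fz$ alone. Hence it preserves $\fK^M$ with its equivariant structure, and it carries $\fK^M_0$ to $\fK^M_z$.
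\end{proof}

\section{Generalized Springer Theory}\label{sec:springer}
In this section we state the nilpotent case precisely, and then check the hypotheses of Theorem \ref{thm:criterion}.

\subsection{The nilpotent cone}
Cuspidality is meant in the sense of \cite{Lu1}; see \cite[\S2.2]{RR} for the formulation by parabolic restriction. We use it only through the following theorem, which holds for every connected reductive group.

\begin{theorem}[Lusztig]\label{thm:lusztig}
\
\begin{enumerate}
\item For every cuspidal datum $(L,\cE)$, the orbit $\bO$ carrying $\cE$ is stable under $N_G(L)$, and the equivariant structure of $\cE$ extends to $N_G(L)$.
\item Choose such extensions, compatibly with conjugation. Consider the $W_{G,L}$-Galois covering
\[
G\times^L(\fz(\fl)^\reg+\bO)\to{}^G(\fz(\fl)^\reg+\bO).
\]
Push forward the local system defined by $\cE$, and let $\fS$ be the minimal extension of the result to $\fg$, with its action of $W_{G,L}$. Then $\fS_0=R\Gamma_{\cN_G}(\fS)[\dim\fz(\fl)]$ is concentrated in degree $0$. The assignment
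\[
(L,\cE,\rho)\mapsto(\fS_0\otimes\rho)^{W_{G,L}},
\]
where $\rho$ is an irreducible representation of $W_{G,L}$, is a bijection from conjugacy classes of triples to isomorphism classes of simple objects of $\bM(\cN_G)^G$.
\item The category $\bM(\cN_G)^G$ is semisimple.
\end{enumerate}
\end{theorem}

\begin{remark}
Here is the dictionary with the references. Part (1) is \cite[Theorem 9.2]{Lu1}: the isomorphism given there between the endomorphism algebra of $\fS$ and the group algebra respects the gradings by $W_{G,L}$, and so amounts to such an extension. A compatible system of extensions is obtained by choosing one in each conjugacy class and conjugating. Two extensions differ by a character of $W_{G,L}$, which only permutes the $\rho$, so the choice does not affect the truth of (2). Part (2) is the Verdier dual of \cite[Theorem 6.5]{Lu1}; duality permutes the cuspidal data \cite[2.5]{Lu1}.

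Part (3) is the usual consequence of the fact that nilpotent orbits have even dimension and that their intersection cohomology sheaves vanish in odd degrees \cite[Theorem 24.8]{Lu2}; see also \cite[\S2.2]{RR}. It applies to all objects of $\bM(\cN_G)^G$, since each is the sum of its coherent submodules, and these are regular holonomic because there are finitely many orbits.

Lusztig works with sheaves on the group. As usual, one passes to our setting by the Riemann--Hilbert correspondence and the exponential map, which identifies invariant analytic neighborhoods of the nilpotent and unipotent cones.
\end{remark}

The projection $\pi:X_G\to\fg$ is finite, so $\pi_*$ is exact on holonomic modules and preserves minimal extensions. By \eqref{eq:generic}, $\pi_*\fK^G\simeq\fS$ compatibly with $W_{G,L}$. Since $\pi^{-1}(\cN_G)=\{0\}\times\cN_G$ is the fiber of $X_G$ over $0\in\fz(\fl)$, base change gives a $W_{G,L}$-equivariant isomorphism
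\begin{equation}\label{eq:zero}
\fK^G_0\simeq\fS_0 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Choose extensions as in Theorem \ref{thm:lusztig}(2). Letting $(L,\cE)$ run over representatives of the finitely many conjugacy classes of cuspidal data, put
\[
A=\prod_{(L,\cE)}\fD_{\fz(\fl)}\rtimes W_{G,L},\qquad B=\fD_\fg,\qquad
\fK=\bigoplus_{(L,\cE)}\fK_{L,\cE},\qquad\cC=\bM(\fg)^G .
\]
Then $\cA$ is the left hand side of Theorem \ref{thm:main}. The algebras $A$ and $B$ are countable, Noetherian and of finite global dimension. The ring $R=\C[\fg]^G$ is a polynomial ring by Chevalley's theorem. It is contained in $B$, and it maps to $A$ by restricting functions to the subspaces $\fz(\fl)$.

Let us check Assumptions \ref{ass}. The commutator with $t\in R$ lowers the order of differential operators and kills $W_{G,L}$, so it is locally nilpotent on $A$ and $B$. On $\fK_{L,\cE}$ it is multiplication by $t(x)-t(z)$, which vanishes on the support $X_G$, so it is locally nilpotent there too. Assumption (2) is Proposition \ref{prop:finite}, and (3) follows from Lemma \ref{lem:closed}.

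Now fix $a\in\fg\GIT G$. Choose a semisimple element $s$ with $\chi_G(s)=a$, and let $M=C_G(s)$.

\emph{Hypothesis (b).} By \eqref{eq:J} and Theorem \ref{thm:lusztig}(3), the category $\cC_a\simeq\bM(\cN_M)^M$ is semisimple. It is closed under extensions of $B$-modules by Lemma \ref{lem:closed}, so $\Ext^1_B$ vanishes on it. The category $\cA_a$ consists of the modules supported on the finite sets $\fz(\fl)\cap\chi_G^{-1}(a)$. By Lemma \ref{lem:points}, it is semisimple and $\Ext^2_A$ vanishes on it.

\emph{Hypothesis (a).} By Lemma \ref{lem:points} again, the simple objects of $\cA_a$ are the modules
\[
\Delta(L,\cE,z,\rho)=(\fD_{\fz(\fl)}\rtimes W_{G,L})\otimes_{\C[\fz(\fl)]\rtimes W_z}\rho .
\]
Here $z\in\fz(\fl)$ lies over $a$, $\rho$ is an irreducible representation of its stabilizer $W_z\subseteq W_{G,L}$, and $(z,\rho)$ is taken up to the action of $W_{G,L}$. The stabilizer of $(L,\cE)$ in $G$ is $N_G(L)$, by Theorem \ref{thm:lusztig}(1). So the simple objects are indexed by the $G$-conjugacy classes of all such quadruples $(L,\cE,z,\rho)$. Since $\fD_{\fz(\fl)}\rtimes W_{G,L}$ is free as a right module over $\C[\fz(\fl)]\rtimes W_z$, we have
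\begin{equation}\label{eq:simple}
\fK\lotimes_A\Delta(L,\cE,z,\rho)\simeq\big((\fK_{L,\cE})_z\otimes\rho\big)^{W_z}.
\end{equation}
The right hand side is defined for every quadruple. By transport of structure, its cohomology modules depend only on the conjugacy class of the quadruple.

Every semisimple element over $a$ is conjugate to $s$. So each class contains a quadruple with $z=s$, unique up to conjugation by $M$. The condition $s\in\fz(\fl)$ says exactly that $L$ is a Levi subgroup of $M$, and then $W_s=W_{M,L}$. The simple objects of $\cA_a$ are therefore indexed by the conjugacy classes of triples $(L,\cE,\rho)$ for the group $M$. By Proposition \ref{prop:fiber}, together with \eqref{eq:zero} and Theorem \ref{thm:lusztig}(2) for $M$, the complex \eqref{eq:simple} is the module
\[
J_s\big((\fK^M_0\otimes\rho)^{W_{M,L}}\big)
\]
in degree $0$, and each simple object of $\cC_a$ arises in this way exactly once.

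As $\cA_a$ is semisimple and $\Tor$ commutes with direct sums, the higher $\Tor$ groups vanish on $\cA_a$. The functor $\fK\otimes_A-:\cA_a\to\cC_a$ between semisimple categories preserves direct sums and is a bijection on simple objects, all of which have endomorphism ring $\C$. So it is an equivalence.

Theorem \ref{thm:criterion} now shows that $\fK\otimes_A-:\cA\to\bM(\fg)^G$ is an equivalence. The case $a=0$ above identifies its nilpotent part with the correspondence of Theorem \ref{thm:lusztig}(2).

It remains to describe the blocks. By averaging over $W_{G,L}$, every module over $\fD_{\fz(\fl)}\rtimes W_{G,L}$ is a direct summand of one of the form $(\fD_{\fz(\fl)}\rtimes W_{G,L})\otimes_{\fD_{\fz(\fl)}}\fN$. By \eqref{eq:ind} and the flatness of $\fK$, the equivalence takes the latter module to $\IND^G_{P,L}(\fN\boxtimes\fE)$. This completes the proof. \qed

\appendix
\section{$D$-modules}\label{app}
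The two facts below are well known; we include the short proofs.

\begin{lemma}\label{lem:closed}
The category $\bM(\fg)^G$ is a full subcategory of the category of $\fD_\fg$-modules. It is closed under direct sums, subquotients, extensions and localization at invariant functions.
\end{lemma}
\begin{proof}
Since $G$ is connected, $\bM(\fg)^G$ is the full subcategory of modules on which the action of $\fg$ by adjoint vector fields integrates to a rational representation of $G$. This condition passes to direct sums, subquotients and filtered colimits of $\fg$-modules, and localization at an invariant function is such a colimit. An extension of locally finite $\fg$-modules is locally finite, because left ideals of $U(\fg)$ are finitely generated. The center of $\fg$ acts by zero, so by Weyl's theorem an extension of equivariant modules splits over $\fg$. It therefore satisfies the condition too.
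\end{proof}

\begin{lemma}\label{lem:points}
Let a finite group $W$ act linearly on a vector space $\fz$, and let $Z\subseteq\fz$ be a finite $W$-stable subset. The $\fD_\fz\rtimes W$-modules supported on $Z$ form a semisimple category, and $\Ext^i_{\fD_\fz\rtimes W}$ vanishes between them for $i>0$. The simple objects are
\[
(\fD_\fz\rtimes W)\otimes_{\C[\fz]\rtimes W_z}\rho,
\]
indexed by the $W$-orbits of pairs $(z,\rho)$. Here $z\in Z$, and $\rho$ is an irreducible representation of $W_z$ on which $\C[\fz]$ acts by evaluation at $z$.
\end{lemma}
\begin{proof}
Kashiwara's theorem \cite[\S1.6]{HTT} identifies these modules with $W$-equivariant families of vector spaces on $Z$. This gives semisimplicity and the list of simple objects. Over $\fD_\fz$, any such module $\fN$ is a direct sum of modules $\delta_z=\fD_\fz\otimes_{\C[\fz]}\C_z$. The group $\Ext^i_{\fD_\fz}(\delta_z,\fN)=\Ext^i_{\C[\fz]}(\C_z,\fN)$ is the $i$-th cohomology of the $!$-fiber of $\fN$ at $z$, which vanishes for $i>0$ by the same theorem. Finally, $\Ext^i_{\fD_\fz\rtimes W}$ is the space of $W$-invariants in $\Ext^i_{\fD_\fz}$.
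\end{proof}

\end{document}
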